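# A short elementary proof of the Petkov–Vodev theorem on the transmission eigenvalues of a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petkov and Vodev found eigenvalue-free regions for the interior transmission problem in a ball with coefficients constant near the boundary. We prove their theorem by integration by parts in one variable. The proof uses no special functions, asymptotic expansions, Dirichlet-to-Neumann maps or microlocal analysis. It gives the optimal bound $|\operatorname{Im}\lambda|<C$ for $\operatorname{Re}\lambda\ge1$ in both parts of their theorem, and it needs no regularity of the coefficients away from the boundary.

## 1. Introduction

Let $\Omega$ be the open unit ball in $\mathbb R^d$, $d\ge2$, let $\Gamma=\partial\Omega$, and write $r=|x|$. Let $c_j,n_j\in L^\infty(\Omega)$, $j=1,2$, be real and bounded below by a positive constant. A number $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$ is an *interior transmission eigenvalue* (ITE) if there is a pair $(u_1,u_2)\neq(0,0)$ such that

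$$
\begin{cases}
\nabla\cdot c_j\nabla u_j+\lambda^2n_ju_j=0&\text{in }\Omega,\quad j=1,2,\\
u_1=u_2,\quad c_1\partial_ru_1=c_2\partial_ru_2&\text{on }\Gamma .
\end{cases}\tag{1}
$$

We assume one of the two conditions

$$c_1=c_2\quad\text{and}\quad n_1\ne n_2\qquad\text{on }\Gamma,\tag{I}$$

$$(c_1-c_2)(c_1n_1-c_2n_2)<0\qquad\text{on }\Gamma.\tag{A}$$

**Theorem (Petkov–Vodev [PV, Theorem 1.1]).** *Let $c_j,n_j\in C^\infty(\overline\Omega)$ be constant near $\Gamma$, and assume* (I) *or* (A). *Then for some $C>0$ there are no ITEs in*

$$\{\operatorname{Re}\lambda>1,\ |\operatorname{Im}\lambda|\ge C\log(\operatorname{Re}\lambda+1)\}.$$

*If the coefficients are constant in all of $\Omega$, there are none in $\{\operatorname{Re}\lambda>1,\ |\operatorname{Im}\lambda|\ge C\}$.*

### Previous work

I know of two earlier proofs.

The proof in [PV] approximates the Dirichlet-to-Neumann map. It uses Olver's uniform expansions of Bessel functions, estimates for the Airy function near its zeros, and a resolvent comparison. It treats the range $|\operatorname{Im}\lambda|\ll\operatorname{Re}\lambda$. The rest of the region is covered by the semiclassical parametrix of [V1].

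Vodev [V2, Theorem 2.1] later removed the logarithm and treated all smooth domains with smooth coefficients, under (A), or under (I) with $c_1\equiv c_2\equiv1$. This is the strongest known result for smooth data. Its proof combines a priori estimates in the glancing region with parametrices in the hyperbolic and elliptic regions.

For $L^\infty$ coefficients that are Lipschitz near $\Gamma$, the known regions are smaller. For radial coefficients in a ball satisfying (I) with $c_1\equiv c_2\equiv1$, [V3, Corollary 1.2] gives $|\operatorname{Im}\lambda|\le C|\lambda|^{3/5}$ for large ITEs. The examples of Leung and Colton [LC] show that a constant bound on $|\operatorname{Im}\lambda|$ cannot in general be improved to $o(1)$; see [PV, §1].

### What is new

The main contribution is a short, self-contained proof of the following statement.

**Theorem 1.** *Suppose that in some shell $1-\delta_0<r\le1$ each $c_j$ is constant and each $n_j$ is a Lipschitz function of $r$ (for example, a constant). Assume* (I) *or* (A). *Then every ITE with $\operatorname{Re}\lambda\ge1$ satisfies*

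$$|\operatorname{Im}\lambda|<C,$$

*where $C$ depends only on $d$, $\delta_0$ and the coefficients in the shell.*

This contains both parts of the Petkov–Vodev theorem, since $\log(\operatorname{Re}\lambda+1)>\log2$ when $\operatorname{Re}\lambda>1$. It also replaces the bound $C|\lambda|^{3/5}$ quoted above by a constant, and that constant does not depend on the media inside the shell. We do not recover the result of [V2] for general domains.

We allow any solutions $u_j\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$, with the boundary conditions understood in the sense of distributions on $\Gamma$. These conditions are only ever tested against one spherical harmonic at a time.

The whole proof is in Sections 2 and 3. Section 4 contains complements, including an explicit strip that does not depend on the dimension.

### The idea

Take one spherical harmonic component of $(u_1,u_2)$. Let $(f,g)$ be its Cauchy data on $\Gamma$ and $E$ its energy in the shell. For a suitable component, Green's formula gives

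$$|\operatorname{Im}\lambda|\,E\le 2|\lambda||f||g|.$$

Each radial equation has the form $w''=Vw$, and the boundary value of $w'^2-Vw^2$, formed **without complex conjugation**, is $O(E)$. Since the two equations share their Cauchy data, we can eliminate $g^2$ between these two boundary values. This yields $|\lambda|^2|f|^2+|g|^2\le CE$, and hence $|\operatorname{Im}\lambda|\le C$.

The identities involved are classical. The one for $w'^2-Vw^2$ underlies Lommel's integral [W, §5.11]. It is a one-dimensional form of the Rellich–Pohozaev identity, which Hörmander used to compare the Dirichlet-to-Neumann map with the boundary Laplacian; see [GKLP]. Green's formula and the Hermitian version of this identity appear in the glancing estimates of [V2, §3]. An unconjugated dilation identity is used in [CD, §2] to study the lowest ITE of a disk.

## 2. A lemma on an ordinary differential equation

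Write $\lambda=\sigma+i\tau$. Let $J=[-\delta,0]$ with $\delta>0$, and let $\|\cdot\|$ be the norm of $L^2(J)$. Integrals without limits are over $J$. Fix a smooth nondecreasing function $\chi$ on $J$ that equals $0$ near $-\delta$ and $1$ near $0$.

**Lemma 2.** *Let $p$ be a positive Lipschitz function on $J$, and let $\nu\ge0$ and $\sigma\ge1$. Suppose that $w\in C^2(J)$ satisfies*

$$w''=Vw,\qquad V=\nu^2-\lambda^2p,\qquad w(0)\in\mathbb R .$$

*Then $H=w'^2-Vw^2$ satisfies*

$$|H(0)|\le C|\lambda|^2\|w\|^2,\tag{2}$$

$$\big|\operatorname{Re}\big(\bar\lambda H(0)\big)\big|\le C\sigma|\lambda|^2\|w\|^2,\tag{3}$$

*where $C$ depends only on $\delta$ and $p$.*

*Proof.* The equation gives $H'=\lambda^2p'w^2$. Integrating $(\chi H)'$, we get

$$H(0)=\int\chi'H+\lambda^2\int\chi p'w^2.\tag{4}$$

We have

$$\tfrac12(|w|^2)''=|w'|^2+(\operatorname{Re}V)|w|^2,\qquad |V|-\operatorname{Re}V\le\big(|\lambda|^2+\operatorname{Re}(\lambda^2)\big)p=2\sigma^2p .$$

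Therefore

$$|H|\le|w'|^2+|V||w|^2\le\tfrac12(|w|^2)''+2\sigma^2p|w|^2 .$$

Multiply by $\chi'\geq0$, which vanishes near both endpoints, and integrate by parts twice:

$$\int\chi'|H|\le\int\big(\tfrac12\chi'''+2\sigma^2p\chi'\big)|w|^2\le C\sigma^2\|w\|^2.\tag{5}$$

Since $\sigma\le|\lambda|$, (4) and (5) give (2).

For (3), multiply (4) by $\bar\lambda$ and take real parts. By (5), the first term contributes at most $C|\lambda|\sigma^2\|w\|^2\le C\sigma|\lambda|^2\|w\|^2$. The second becomes $|\lambda|^2\int\chi p'\operatorname{Re}(\lambda w^2)$. So it suffices to show that

$$\int\chi\,|\operatorname{Re}(\lambda w^2)|\le C\sigma\|w\|^2.\tag{6}$$

Put $v=\operatorname{Im}w$ and $h=\operatorname{Re}(\lambda w)=\sigma\operatorname{Re}w-\tau v$. Expanding both sides verifies the identities

$$-v\operatorname{Im}(\lambda^2w)=h^2-\sigma^2|w|^2,\qquad \operatorname{Re}(\lambda w^2)=2h\operatorname{Re}w-\sigma|w|^2.\tag{7}$$

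Since $v''=\nu^2v-p\operatorname{Im}(\lambda^2w)$, the first identity gives

$$\tfrac12(v^2)''\ge vv''\ge p\,(h^2-\sigma^2|w|^2).$$

Multiply by $\chi$ and integrate by parts twice. There are no boundary terms, because $v(0)=0$. Thus

$$\int\chi p\,h^2\le\int\big(\tfrac12\chi''v^2+\sigma^2\chi p|w|^2\big)\le C\sigma^2\|w\|^2 .$$

Now (6) follows from the second identity in (7) and the Cauchy–Schwarz inequality. $\square$

## 3. Proof of Theorem 1

Let $\lambda=\sigma+i\tau$ be an ITE with $\sigma\ge1$ and $\tau\neq0$. Conjugating (1) if necessary, we may assume $\tau>0$. Fix $\delta>0$ with $e^{-\delta}>1-\delta_0$.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, $\delta_0$ and the coefficients in the shell. Except in the integral in (10), $c_j$ denotes the constant value of this coefficient in the shell.

### Step 1. Separation of variables in the shell

Let $(Y_k)$ be an orthonormal basis of $L^2(\Gamma)$ with $-\Delta_\Gamma Y_k=\mu_kY_k$, $\mu_k\ge0$. Put $r=e^t$ and

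$$\beta=\frac{d-2}{2},\qquad p_j(t)=\frac{e^{2t}n_j(e^t)}{c_j},\qquad w_{j,k}(t)=e^{\beta t}\int_\Gamma u_j(e^t\omega)\overline{Y_k(\omega)}\,d\omega .$$

We omit the index $k$ when it is fixed. In polar coordinates, (1) gives

$$w_j''=(\mu+\beta^2-\lambda^2p_j)\,w_j .\tag{8}$$

This linear equation has continuous coefficients on $J$, so $w_j\in C^2(J)$. The boundary conditions say that

$$f=w_j(0)\qquad\text{and}\qquad g=c_j\big(w_j'(0)-\beta w_j(0)\big)$$

do not depend on $j$.

Define the flux and the energy density by

$$\Phi_j=\bar\lambda c_j(w_j'-\beta w_j)\overline{w_j},\qquad \mathcal E_j=c_j\big(|w_j'-\beta w_j|^2+\mu|w_j|^2+|\lambda|^2p_j|w_j|^2\big).$$

Then $\Phi_j(0)=\bar\lambda g\bar f$. By (8),

$$\Phi_j'=\bar\lambda\,c_j\big(|w_j'-\beta w_j|^2+\mu|w_j|^2\big)-\lambda\,c_j|\lambda|^2p_j|w_j|^2 .$$

This formula and the inequality $2ab\le a^2+b^2$ give

$$\operatorname{Im}\Phi_j'=-\tau \mathcal E_j,\qquad|\operatorname{Re}\Phi_j'|\le\sigma \mathcal E_j,\qquad|\Phi_j|\lesssim \mathcal E_j.\tag{9}$$

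### Step 2. Choice of one mode

Inside the shell $u_j\in H^2_{\rm loc}$, by interior regularity for the Laplacian. By Parseval's identity, the series $\sum_k\Phi_{j,k}(-\delta)$ converges absolutely to the integral of $\bar\lambda c_j(\partial_ru_j)\overline{u_j}$ over the sphere $r=e^{-\delta}$. Green's formula therefore gives

$$\sum_k\operatorname{Im}\Phi_{j,k}(-\delta)=-\tau\int_{|x|<e^{-\delta}}\big(c_j|\nabla u_j|^2+|\lambda|^2n_j|u_j|^2\big)\,dx\le0.\tag{10}$$

Some pair $(w_{1,k},w_{2,k})$ is not identically zero on $J$. Otherwise $u_1$ and $u_2$ would vanish for $r\ge e^{-\delta}$, and by (10) also for $r<e^{-\delta}$.

Add (10) for $j=1,2$. The zero pairs contribute nothing to the sum, so there is a $k$ with

$$(w_{1,k},w_{2,k})\not\equiv(0,0)\qquad\text{and}\qquad\operatorname{Im}\big(\Phi_{1,k}(-\delta)+\Phi_{2,k}(-\delta)\big)\le0 .$$

Fix this $k$ and put $E=\int(\mathcal E_1+\mathcal E_2)>0$. Integrating the first relation in (9), we obtain

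$$\tau E\le-\operatorname{Im}\big(\Phi_1(0)+\Phi_2(0)\big)\le2|\lambda||f||g|.\tag{11}$$

### Step 3. The energy controls the Cauchy data

Multiply $w_1$ and $w_2$ by a common constant of modulus one so that $f$ is real. This does not change $\Phi_j$ or $\mathcal E_j$. Lemma 2 now applies to $w_j$, with $p=p_j$ and $\nu^2=\mu+\beta^2$. Let $H_j$ be the corresponding function $H$.

Put $W=\|w_1\|^2+\|w_2\|^2$. By the definition of $E$,

$$(\mu+|\lambda|^2)\,W\lesssim E.\tag{12}$$

Since $c_jw_j'(0)=g+\beta c_jf$, we have

$$c_j^2H_j(0)=g^2+2\beta c_jfg-\big(c_j^2\mu-\lambda^2c_jn_j(1)\big)f^2.\tag{13}$$

Set $A=c_1^2-c_2^2$ and $B=c_2n_2(1)-c_1n_1(1)$. Subtracting the two equations (13) eliminates $g^2$:

$$(A\mu+B\lambda^2)f^2=2\beta(c_1-c_2)fg-c_1^2H_1(0)+c_2^2H_2(0).\tag{14}$$

We claim that

$$(\mu+|\lambda|^2)f^2\lesssim E.\tag{15}$$

*Under* (I), we have $c_1=c_2$, $A=0$ and $B\ne0$. Then (14) and (2) give $f^2\lesssim W$, and (15) follows from (12).

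*Under* (A), the numbers $A$ and $B$ are nonzero and have the same sign. Multiply (14) by $\bar\lambda$ and take real parts. The left side becomes $\sigma(A\mu+B|\lambda|^2)f^2$. On the right side, (3) and (12) give $|\operatorname{Re}(\bar\lambda H_j(0))|\lesssim\sigma E$. Also, by (9) and $\sigma\ge1$,

$$|\operatorname{Re}(\bar\lambda fg)|=|\operatorname{Re}\Phi_1(0)|\le\int\big(\chi'|\Phi_1|+\chi|\operatorname{Re}\Phi_1'|\big)\lesssim\sigma E .$$

Dividing by $\sigma$ proves (15).

In both cases, (13), (2), (12) and (15) now give $|g|^2\lesssim|f||g|+E$. Hence $|g|^2\lesssim f^2+E\lesssim E$, where we used (15) and $|\lambda|\ge1$. Finally, by (11),

$$\tau E\le|\lambda|^2f^2+|g|^2\lesssim E .$$

Since $E>0$, we conclude that $\tau\lesssim1$. This proves Theorem 1. $\square$

## 4. Complements

Nothing in this section is needed for Theorem 1.

**Cavities and cones.** The region $r<e^{-\delta}$ entered only through Green's formula (10), and the sphere entered only through the basis $(Y_k)$. So the proof also covers the two variants in [PV, Remarks 1 and 2]:

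- For a compact cavity in $\Omega$ with Dirichlet conditions, choose $\delta$ so that the cavity lies in $r<e^{-\delta}$.
- For a cone $(0,1)\times\Gamma$ over a closed Riemannian manifold, with the Friedrichs condition at the tip, let $(Y_k)$ be an eigenbasis of that manifold.

**The range $0\le\operatorname{Re}\lambda<1$.** Suppose $0\le\sigma<1$ and $|\lambda|\ge1$. The proof of Lemma 2 still applies, with the factors $C\sigma$ and $C\sigma^2$ replaced by $C$.

Under (I), Section 3 is then unchanged, so *all* ITEs lie in a horizontal strip. Under (A), Step 3 gives $\sigma(\mu+|\lambda|^2)f^2\lesssim E$ and then $\sigma|g|^2\lesssim E$, so that $\operatorname{Re}\lambda\,|\operatorname{Im}\lambda|\le C$ in this range. Some restriction on $\operatorname{Re}\lambda$ is necessary under (A), because there are infinitely many ITEs close to the imaginary axis [V2, §2].

**An explicit strip.** For constant coefficients no cutoff is needed, and the same two identities give an explicit constant.

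**Proposition 3.** *Let $c_1\equiv c_2\equiv1$, and let $n_1\ne n_2$ be positive constants. In every dimension $d\ge2$, every ITE of the unit ball satisfies*

$$|\operatorname{Im}\lambda|\le\frac{5\sqrt{\max(n_1,n_2)}}{|n_1-n_2|}.$$

*Proof.* Assume $\tau>0$ and take any nonzero mode $(w_1,w_2)$. It now solves (8) on $(-\infty,0]$, with $p_j=n_je^{2t}$. Put $\nu^2=\mu+\beta^2$.

The function $u_j$ is smooth at the origin, and $Y_k$ has mean zero when $\mu_k>0$. Hence, as $t\to-\infty$, $w_j$ stays bounded, while $w_j'$ and $\nu w_j$ decay exponentially. Set

$$z=w_1'(0)=w_2'(0),\qquad M_j=\int_{-\infty}^0p_j|w_j|^2,\qquad D_j=\int_{-\infty}^0\big(|w_j'|^2+\nu^2|w_j|^2\big).$$

Integrating $(w_j'\overline{w_j})'$ gives $z\bar f=D_j-\lambda^2M_j$. Multiplying by $\bar\lambda$ and taking imaginary parts, we get

$$\tau\big(D_j+|\lambda|^2M_j\big)\le|\lambda||z||f|.\tag{16}$$

In particular $f\ne0$, and we normalize $f=1$. Integrating $H_j'=2\lambda^2p_jw_j^2$ gives

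$$|z^2-\nu^2+\lambda^2n_j|\le2|\lambda|^2M_j,\qquad j=1,2.\tag{17}$$

It follows that $q:=|n_1-n_2|\le2(M_1+M_2)$. Choose $j$ with $M_j\ge q/4$, and put $X=|\lambda|^2+\nu^2/n_j$.

By (17), $|z|^2\le X(n_j+2M_j)$. Since $p_j\le n_j$, we have $D_j+|\lambda|^2M_j\ge XM_j$. As $|\lambda|^2\le X$, (16) now gives $\tau M_j\le\sqrt{n_j+2M_j}$. Therefore

$$\tau^2\le\frac{n_j}{M_j^2}+\frac2{M_j}\le\frac{16n_j}{q^2}+\frac8q\le\frac{24\max(n_1,n_2)}{q^2}.\qquad\square$$
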